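\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\def\BZ{\mathbb{Z}}\def\BQ{\mathbb{Q}}\def\BT{\mathbb{T}}
\def\CB{\mathcal{B}}\def\CC{\mathcal{C}}\def\CE{\mathcal{E}}
\def\CK{\mathcal{K}}\def\CN{\mathcal{N}}
\def\oq{\overline{q}}\def\bc{\bar{c}}\def\bE{\bar{E}}\def\tP{\tilde{P}}
\def\ep{\epsilon}\def\ka{\kappa}\def\si{\sigma}\def\La{\Lambda}\def\Th{\Theta}
\def\UU{U_{q,\oq}(\ddot{\mathfrak{gl}}_n)}

\begin{document}

\title{A short proof of the PBW presentation of $\UU$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} presented the quantum toroidal algebra of $\mathfrak{gl}_n$ by its slope subalgebras and four families of commutation relations. We give a shorter proof of this theorem. All four families are read off from one identity for the canonical tensor of a slope subalgebra. They are shown to be complete by recovering the Drinfeld relations from them.
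\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq 2$ and $U=\UU$ is the quantum toroidal algebra of type $A$. Negu\c{t} showed in \cite{Tor} that $U$ is built from one subalgebra for every reduced fraction $\frac ba\in\BQ\sqcup\infty$:
\begin{equation}\label{eq:slope}
\CB_{\frac ba}\cong U_q(\dot{\mathfrak{gl}}_{\frac ng})^{\otimes g}=:\CE_{\frac ba},\qquad g=\gcd(n,a).
\end{equation}
The simple and imaginary root generators of these quantum affine algebras thus become elements of $U$, each attached to a vector of $\BZ^2$. In \cite{PBW} he computed the commutators of root generators whose vectors span a sufficiently thin triangle, and proved that no other relations are needed.

\begin{theorem}[\cite{PBW}]\label{thm:intro}
The identifications \eqref{eq:slope} induce an algebra isomorphism
$$
\CC:=\big\langle \CE_\mu\big\rangle_{\mu\in\BQ\sqcup\infty}\Big/\text{relations \eqref{eq:t1}--\eqref{eq:t4}}\ \stackrel{\sim}{\longrightarrow}\ \UU .
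$$
\end{theorem}

The relations are written out in Theorem \ref{thm:main}. The purpose of this note is to give a simpler proof, for all $n\geq2$, with both central elements and all the explicit constants.

The idea is the following. Cut the canonical tensor of the Drinfeld double $U$ at a slope $\mu$, as $\Th_<\Th_\mu\Th_>$. The defining relation of the double then says that $\Th_\mu$ intertwines two twisted coproducts of any element $x$. Suppose that $x$ lies on a lattice line adjacent to the line of slope $\mu$. Only the first order terms of $\Th_<$ and $\Th_>$ can then contribute, and they contribute commutators of $x$ with root generators (Proposition \ref{prop:key}). Evaluating one tensor factor in the vector representation gives the relations of Types 3 and 4. Pairing it with an imaginary generator leads to Types 1 and 2. For completeness of the relations, we construct the inverse map $U\to\CC$, which only requires checking the constant terms of the quadratic and Serre relations.

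As far as we know, the proof in \cite{PBW} is the only one in the literature. It computes subleading terms in the coproducts of two kinds of shuffle elements, and then treats the four types in turn. Vertical vectors need separate calculations, one of which relies on a second family of generators and evaluation maps (\cite[Section 5]{PBW}). Completeness is proved by straightening lattice paths, following the case $n=1$ in \cite{BS,S}. We need none of these steps. Our only input is the structure theory of \cite{Tor}, on which \cite{PBW} also rests; it is stated in Subsections \ref{sub:double} and \ref{sub:slope}.

Several of the ideas are borrowed. Twisting a coproduct by part of an $R$-matrix goes back at least to \cite{KT}; versions for slopes appear in \cite{OS} and, for general quantum loop algebras, in \cite{New}. The closest computation we know is \cite[Lemma 3.1]{W}. It concerns $n=1$ and generators lying on the line of the cut, and takes the elliptic Hall relations as known. The vector representation is from \cite{FJMM1}. Using its matrix coefficients to identify a commutator is how Type 1 is proved in \cite{PBW}. Propagating a relation by Heisenberg generators is standard (see the proof of \cite[Lemma 2.1]{FJMM2}), and Proposition \ref{prop:onto} follows the generation arguments of \cite{BS,PBW}.

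The note is arranged as follows:
\begin{itemize}[leftmargin=*]
\item Section \ref{sec:alg} recalls $U$, its vector representations and its root generators;
\item Section \ref{sec:theta} proves the identity for the canonical tensor;
\item Section \ref{sec:proof} states the relations and proves Theorem \ref{thm:intro};
\item Section \ref{sec:index} lists our notation next to that of \cite{PBW}.
\end{itemize}

\section{The Quantum Toroidal Algebra}\label{sec:alg}

This Section collects known material, normalized so that the two halves of $U$ play symmetric roles.
\begin{itemize}[leftmargin=*]
\item Subsections \ref{sub:def} and \ref{sub:double} define $U$ and describe it as a double.
\item Subsection \ref{sub:vector} constructs the vector representations.
\item Subsections \ref{sub:slope} and \ref{sub:roots} recall the slope subalgebras and their generators.
\end{itemize}

\subsection{}\label{sub:def}
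We work over $\BQ(q,\oq^{\frac1n})$, and define $t_\pm$ by
$$
t_+=\oq^{\frac 1n},\qquad t_+t_-=q^{-1}.
$$
The symbol $\delta_i^j$ tests congruence modulo $n$. Let $\CK$ be the algebra of Laurent polynomials in $\psi_1,\dots,\psi_n,c,\bc$, and put $\psi_{s+n}=c\psi_s$. The algebra $U$ is generated by $\CK$ and by elements $e^\pm_{i,k}$, $a^\pm_{i,m}$ with $i\in\BZ/n\BZ$, $k\in\BZ$, $m\geq1$. The elements $c,\bc$ are central. The $a$'s commute with $\CK$ and with each other, except as stated in \eqref{eq:r1}. The remaining relations are
\begin{gather}
\psi_se^\pm_{i,k}=q^{\pm(\delta_s^{i+1}-\delta_s^i)}e^\pm_{i,k}\psi_s,\qquad
[a^+_{i,m},a^-_{i,m}]=m\,\frac{\bc^{-m}-\bc^{m}}{q^m-q^{-m}},\label{eq:r1}\\
\begin{aligned}
{}[e^\pm_{i,k},a^\pm_{r,m}]&=(\delta_i^rt_\pm^{-m}-\delta_{i+1}^rt_\pm^m)\,e^\pm_{i,k+m},\\
[e^\pm_{i,k},a^\mp_{r,m}]&=-(\delta_i^rt_\mp^{-m}-\delta_{i+1}^rt_\mp^m)\,\bc^{\mp m}e^\pm_{i,k-m},
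\end{aligned}\label{eq:r2}\\
[e^+_{i,k},e^-_{j,l}]=\frac{\delta_i^j}{q^{-1}-q}\left(\phi^+_{i,k-l}\frac{\psi_{i+1}}{\psi_i}\bc^{\,l}-\phi^-_{i,l-k}\frac{\psi_i}{\psi_{i+1}}\bc^{-k}\right),\label{eq:r3}\\
G^\pm_{ij}(z,z')\,e_i^\pm(z)e_j^\pm(z')=(-1)^{\delta_i^j}G^\pm_{ji}(z',z)\,e_j^\pm(z')e_i^\pm(z),\label{eq:r4}\\
\operatorname*{Sym}_{z_1,\dots,z_p}\sum_{s=0}^p(-1)^s\binom ps_{\!q}e_i^\pm(z_1)\cdots e_i^\pm(z_s)\,e_j^\pm(z')\,e_i^\pm(z_{s+1})\cdots e_i^\pm(z_p)=0.\label{eq:r5}
\end{gather}
In the Serre relation \eqref{eq:r5}, $j$ is adjacent to $i$, and $p=2$ for $n>2$, while $p=3$ for $n=2$ (see \cite[Section 2.1]{FJMM2}). We have written $e_i^\pm(z)=\sum_ke^\pm_{i,k}z^{-k}$ and
\begin{gather*}
G^\pm_{ij}(z,z')=(q^{-1}z-qz')^{\delta_i^j}(t_\mp^{-1}z-t_\mp z')^{\delta_{i+1}^j}(t_\pm z'-t_\pm^{-1}z)^{\delta_{i-1}^j},\\
\sum_{m\in\BZ}\phi^\pm_{i,m}z^m=\exp\sum_{m\geq1}\frac{q^m-q^{-m}}m\big(t_\mp^ma^\pm_{i+1,m}-t_\mp^{-m}a^\pm_{i,m}\big)z^m .
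\end{gather*}

\subsection{}\label{sub:double}
Grade $U$ by $\BZ^n\times\BZ$, with $\deg e^\pm_{i,k}=\pm(\varsigma^i,k)$ and $\deg a^\pm_{i,m}=\pm(0,m)$, where $\varsigma^i$ is the $i$-th basis vector. For $x$ of degree $(k_1,\dots,k_n;k)$, set $\ka_x=\bc^{\,k}\prod_i(\psi_{i+1}/\psi_i)^{k_i}$. Let
$$
\La=\{v=(v_1,v_2)\in\BZ^2:\ v_1>0,\text{ or }v_1=0<v_2\},\qquad d(v,w)=v_2w_1-v_1w_2 .
$$
The slope of $v\in\La$ is $v_2/v_1\in\BQ\sqcup\infty$. Let $\CN^\pm$ be the subalgebra generated by the $e^\pm_{i,k}$ and $a^\pm_{i,m}$. It is the sum of pieces $\CN_v^\pm$ over $v\in\La\sqcup0$, where, for either sign, $e^\pm_{i,k}$ has \emph{vector} $(1,k)$ and $a^\pm_{i,m}$ has vector $(0,m)$.

By \cite[Theorem 1.1]{Tor}, $U$ is the double shuffle algebra, that is, the Drinfeld double of $\CN^+\CK$ and $\CN^-\CK$ with the two copies of $\CK$ identified.\footnote{In \cite{Tor}, $\bc=1$. Inserting the central group-like element $\bc$ into $\ka$ changes neither $\CN^\pm$, nor the maps $x\mapsto x'\otimes x''$, nor the pairing. The resulting double is the one used in \cite{PBW}. It satisfies \eqref{eq:r1}--\eqref{eq:r5}, the relations that mix signs being instances of \eqref{eq:double}. It equals $U$, because \eqref{eq:r1}--\eqref{eq:r3} give $U=\CN^+\CK\CN^-$, and in the double this product is a tensor product.}
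Suppressing summation signs, write the coproduct as
$$
\Delta(x)=x'\ka_{x''}\otimes x''\quad(x\in\CN^+),\qquad \Delta^{\rm op}(y)=y'\ka_{y''}\otimes y''\quad(y\in\CN^-).
$$
On the generators of either sign, the map $x\mapsto x'\otimes x''$ is
$$
a_{i,m}\mapsto a_{i,m}\otimes1+1\otimes a_{i,m},\qquad e_{i,k}\mapsto e_{i,k}\otimes1+\sum_{m\geq0}\phi_{i,m}\otimes e_{i,k-m}.
$$
So for any fixed $x\in\CN^\pm$, there are finitely many terms in each degree, and the second coordinate of the vector is bounded below for $x'$ and above for $x''$. The pairing $\CN^+\otimes\CN^-\to\BQ(q,\oq^{\frac1n})$ is graded, has $\langle e^+_{i,k},e^-_{j,k}\rangle=\frac{\delta_i^j}{q-q^{-1}}$ and $\langle a^+_{i,m},a^-_{j,m}\rangle=\frac{m\delta_i^j}{q^m-q^{-m}}$, and satisfies
\begin{equation}\label{eq:pair}
\langle x,y_1y_2\rangle=\langle x',y_1\rangle\langle x'',y_2\rangle,\qquad
\langle x_1x_2,y\rangle=\langle x_1,y'\rangle\langle x_2,y''\rangle .
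\end{equation}
The defining relation of the double reads
\begin{equation}\label{eq:double}
\langle x'',y'\rangle\,x'\ka_{x''}y''=\langle x',y''\rangle\,y'\ka_{y''}x''\qquad(x\in\CN^+,\ y\in\CN^-).
\end{equation}

\subsection{}\label{sub:vector}
Let $\BT_\pm$ be the algebra with basis $X^v\ep_i$ ($v\in\BZ^2$, $i\in\BZ/n\BZ$), in which the $\ep_i$ are orthogonal idempotents with sum $1=X^0$, and
$$
X^vX^w=t_\pm^{d(v,w)}X^{v+w},\qquad X^v\ep_i=\ep_{i+v_1}X^v .
$$
The vector representations of \cite{FJMM1} take the following form.

\begin{lemma}\label{lem:vector}
There are homomorphisms $\pi^\pm:U\to\BT_\pm$ with $c,\bc\mapsto1$, $\psi_s\mapsto q^{\pm\ep_s}$,
$$
e^\pm_{i,k}\mapsto X^{(1,k)}\ep_i,\qquad e^\mp_{i,k}\mapsto-\ep_iX^{-(1,k)},\qquad a^\pm_{i,m}\mapsto X^{(0,m)}\ep_i,
$$
and $\sum_s\lambda_sa^\mp_{s,m}\mapsto\sum_s\gamma_s\ep_sX^{-(0,m)}$, where $\gamma$ is the unique solution of
\begin{equation}\label{eq:vertical}
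t_\pm^m\gamma_i-t_\pm^{-m}\gamma_{i+1}=t_\mp^m\lambda_{i+1}-t_\mp^{-m}\lambda_i\qquad(i\in\BZ/n\BZ).
\end{equation}
\end{lemma}

\begin{proof}
We treat $\pi^+$; for $\pi^-$ see Remark \ref{rem:sym}. Relations \eqref{eq:r1} and \eqref{eq:r2} follow by substitution, and those involving $[e,a^-]$ are exactly \eqref{eq:vertical}. Equation \eqref{eq:vertical} also shows that $t_+^ma^-_{i+1,m}-t_+^{-m}a^-_{i,m}$ maps to $(t_-^m\ep_i-t_-^{-m}\ep_{i+1})X^{-(0,m)}$. Using $\exp\sum_m\frac{q^m-q^{-m}}mz^m=\frac{1-q^{-1}z}{1-qz}$, we get for $m>0$
$$
\Big(\frac{\psi_{i+1}}{\psi_i}\Big)^{\pm1}\phi^\pm_{i,m}\mapsto\pm(q-q^{-1})(t_+^{\mp m}\ep_{i+1}-t_+^{\pm m}\ep_i)X^{(0,\pm m)} .
$$
Hence both sides of \eqref{eq:r3} map to $\delta_i^j(t_+^{k-l}\ep_i-t_+^{l-k}\ep_{i+1})X^{(0,k-l)}$. The image of $e_i^\pm(z)e_j^\pm(z')$ vanishes unless $i\equiv j\pm1$, so every term of \eqref{eq:r5} maps to zero. When $i\equiv j\pm1$, this image is killed by the factor $z-t_+^2z'$ of $G_{ij}^\pm$. So both sides of \eqref{eq:r4} map to zero.
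\end{proof}

\subsection{}\label{sub:slope}
For $\mu\in\BQ$, let $\CB_\mu^\pm\subset\CN^\pm$ be the slope subalgebra of \cite{Tor}. Let $\CB^\pm_\infty$ be generated by the $a^\pm_{i,m}$, and put $\CB_\mu=\CB_\mu^+\CK\CB_\mu^-$. Apart from constants, $\CB^\pm_\mu$ is the sum of finite-dimensional spaces $\CB_v^\pm\subset\CN_v^\pm$, over $v\in\La$ of slope $\mu$. We quote the following from \cite[Sections 1 and 3]{Tor}.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{f1} Multiplication in increasing order of $\mu\in\BQ\sqcup\infty$ is an isomorphism $\bigotimes_\mu\CB^\pm_\mu\cong\CN^\pm$. Under it, the pairing is the tensor product of non-degenerate pairings between $\CB_\mu^+$ and $\CB^-_\mu$.
\item\label{f2} If $x\in\CB^\pm_\mu$, then the vector of each $x''$ is zero or has slope $\leq\mu$. Equivalently, the vector of each $x'$ is zero or has slope $\geq\mu$.
\item\label{f3} There is an isomorphism \eqref{eq:slope} which respects the pairings. In it, the element $\psi_s$ of the $r$-th tensor factor is identified with $\psi_{r+sa}\bc^{\,bs}$, and all of $\CK$ is adjoined to $\CE_\mu$. The RTT generators correspond to elements $E^\pm_{v,i}\in\CB_v^\pm$ of degree $\pm(\varsigma^i+\dots+\varsigma^{i+v_1-1},v_2)$, where $v$ has slope $\mu$ and $i\in\BZ/n\BZ$. These generate $\CB_\mu^\pm$. We put $E^\pm_{0,i}=1$.
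\item\label{f4} If $u\in\La$ is primitive of finite slope and $y\in\CB^\mp_{mu}$, then
$$
\pi^\mp(y)=t_\mp^{-m}\sum_i\langle E^\pm_{mu,i},y\rangle X^{mu}\ep_i,\qquad
\pi^\pm(E^\pm_{u,i})=(q-q^{-1})t_\mp X^u\ep_i .
$$
\end{enumerate}
In \cite{Tor}, property \ref{f4} is phrased in terms of evaluation functionals on the shuffle algebra, denoted by $\alpha_{\pm[i;j)}$ in the normalization of \cite{PBW}. They are the matrix coefficients of $\pi^\pm$, because they are multiplicative (\cite[Lemma 3.20]{Tor}) and agree with these coefficients on the $e^\pm_{i,k}$.

Write $\CN^\pm_{\leq\mu}$, $\CN^\pm_{>\mu}$, etc.\ for the spans of the ordered products whose factors have slopes in the indicated range. Then
\begin{equation}\label{eq:legs}
x\in\CB_\mu^\pm\quad\Longrightarrow\quad x'\in\CN^\pm_{\geq\mu},\quad x''\in\CN^\pm_{\leq\mu}.
\end{equation}
Indeed, by \ref{f2} we have $\langle x,y_1y_2\rangle=0$ whenever $y_2$ ends with a factor of slope $>\mu$, or $y_1$ begins with a factor of slope $<\mu$. Now apply \eqref{eq:pair} and \ref{f1}.

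\subsection{}\label{sub:roots}
We now name the elements that occur in the relations. At infinite slope, set
$$
\sum_{m\geq0}E^\pm_{(0,m),i}z^m=\exp\sum_{m\geq1}\frac{q^m-q^{-m}}mt_\mp^ma^\pm_{i,m}z^m .
$$
For primitive $u\in\La$, the rescaled antipodes $\bE$ of the $E$'s are determined by $\bE^\pm_{0,i}=1$ and\footnote{These are the shuffle elements $\bE$ of \cite{PBW}. Indeed, $E^\pm_{Nu,i}$ is the symmetrization of a function with denominators $1-y_s$, where $y_s=z_s/(q^2z_{s-1})$ for the sign $+$ and $y_s=z_{s-1}/z_s$ for the sign $-$. Breaking it into a product at $s=i+mu_1$ multiplies that function by $1-y_s$. Solving \eqref{eq:bar} is an alternating sum over sets of breaks, so it multiplies the function by $-t_\mp^{-2N}\prod_{m=1}^{N-1}y_{i+mu_1}$. This is the formula of \cite{PBW}.}
\begin{equation}\label{eq:bar}
\sum_{m=0}^Nt_\mp^{-2m}\,\bE^\pm_{(N-m)u,\,i+mu_1}E^\pm_{mu,i}=0\qquad(N\geq1).
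\end{equation}
In particular, $\phi^\pm_{i,N}=\sum_mE^\pm_{(0,N-m),i+1}\bE^\pm_{(0,m),i}$.

For primitive $v\in\La$, the \emph{simple} generators $P^\pm_{v,i}$ are defined by
\begin{equation}\label{eq:P}
E^\pm_{v,i}=(q-q^{-1})t_\mp P^\pm_{v,i},\qquad\text{so that}\qquad\bE^\pm_{v,i}=-(q-q^{-1})t_\mp^{-1}P^\pm_{v,i}.
\end{equation}
They form a basis of $\CB^\pm_v$. For example, $P^\pm_{(1,k),i}=e^\pm_{i,k}$ and $P^\pm_{(0,1),i}=a^\pm_{i,1}$. By \ref{f4}, or directly when $v=(0,1)$,
\begin{equation}\label{eq:piP}
\pi^\pm(P^\pm_{v,i})=X^v\ep_i,\qquad\langle P^+_{v,i},P^-_{v,j}\rangle=\frac{\delta_i^j}{q-q^{-1}} .
\end{equation}
Put $\tP^\pm_{v,i}=P^\pm_{v,i}$ if $n\nmid v_1$. If $n\mid v_1$, put
\begin{equation}\label{eq:tilde}
\tP^\pm_{v,i}=q^{-1}P^\pm_{v,i}+(q-q^{-1})\sum_{s\in\BZ/n\BZ}\frac{t_\pm^{\,2\,\overline{v_2(i-s)}}}{t_\pm^{2n}-1}P^\pm_{v,s},
\end{equation}
where $\overline k\in\{1,\dots,n\}$ is the residue of $k$.

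Finally, let $w\in\La$ be a multiple of the primitive vector $u$, of slope $\mu$, and assume $n\mid w_1$. For $r$ modulo $g=\gcd(n,u_1)$, the \emph{imaginary} generator $Q^\pm_{w,r}\in\CB_w^\pm$ is the Heisenberg generator of the $r$-th tensor factor in \eqref{eq:slope}. Its degree in $\BZ^n$ is a multiple of $(1,\dots,1)$. Being a primitive element of $\CE_\mu$, it is orthogonal to all products of two nonconstant homogeneous elements of $\CB^\mp_\mu$. It is normalized by
\begin{equation}\label{eq:piQ}
\pi^\pm(Q^\pm_{w,r})=X^w\sum_{s\equiv r\bmod g}\ep_s .
\end{equation}
For example, $Q^\pm_{(0,m),r}=a^\pm_{r,m}$.

\begin{remark}\label{rem:sym}
Every statement of this Section is preserved if we exchange the labels $+$ and $-$ (also on $t_\pm$) and invert $\psi_s,c,\bc$. So it is enough to prove each relation below for one choice of sign.
\end{remark}

\section{The Canonical Tensor}\label{sec:theta}

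This Section contains the identity from which all the relations will follow.
\begin{itemize}[leftmargin=*]
\item Subsection \ref{sub:cut} rewrites \eqref{eq:double} in terms of the canonical tensor of one slope.
\item Subsection \ref{sub:key} specializes it to the adjacent lattice lines.
\item Subsection \ref{sub:L} evaluates the tensor in the vector representations.
\end{itemize}

\subsection{}\label{sub:cut}
Fix a primitive vector $u\in\La$ of finite slope $\mu$. A \emph{series} is a formal sum $F=\sum_vF_v$ of components $F_v\in\CN_v^+\otimes U$. Call it bounded above (or below) if, for each $v_1$, the set of $v_2$ with $F_v\neq0$ is so. Each of these two classes of series is an algebra.

Let $\Th_<$, $\Th_\mu$, $\Th_>$ be the canonical tensors $\sum b^+\otimes b^-$, taken over dual bases of $\CN^\pm_{<\mu}$, $\CB^\pm_\mu$, $\CN^\pm_{>\mu}$ respectively. For homogeneous $x\in\CN^+$, put
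$$
D^+=x''\otimes x'\ka_{x''},\qquad D^-=x'\otimes\ka_{x'}^{-1}x'' .
$$
Then $\Th_<$ and $D^+$ are bounded above, $\Th_>$ and $D^-$ are bounded below, and $\Th_\mu$ is both. The three $\Th$'s have constant term $1$, and are inverted by geometric series.

\begin{lemma}\label{lem:cut}
We have $(\Th_<^{-1}D^+\Th_<)\,\Th_\mu=\Th_\mu\,(\Th_>D^-\Th_>^{-1})$.
\end{lemma}

\begin{proof}
Pairing with the first tensor factor embeds series into $\operatorname{Hom}(\CN^-,U)$. By \eqref{eq:pair}, it turns products into the convolution $(f*f_1)(y)=f(y')f_1(y'')$. Let $F$ be bounded above, $F_1$ be bounded below, and $f$ be any linear map. The bounds on $y'$ and $y''$ in Subsection \ref{sub:double} show that $(F*f*F_1)(y)$ is a finite sum. So $\operatorname{Hom}(\CN^-,U)$ is a bimodule over our two algebras of series.

Let $\iota:\CN^-\to U$ be the inclusion. Relation \eqref{eq:double} says that $D^+*\iota=\iota*D^-$, and \ref{f1} says that $\iota=\Th_<*\Th_\mu*\Th_>$. Multiply by $\Th_<^{-1}$ on the left and by $\Th_>^{-1}$ on the right.
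\end{proof}

\subsection{}\label{sub:key}
The \emph{height} of $v\in\BZ^2$ is $h(v)=d(v,u)$. For $v\in\La$, it is positive, zero or negative according as $v$ has slope $>\mu$, $=\mu$ or $<\mu$. Vectors of height $\pm1$ are primitive. Since heights add,
\begin{equation}\label{eq:single}
\CN^+_{>\mu}\cap\CN^+_v=\CB_v^+\ \text{ if }h(v)=1,\qquad\CN^+_{<\mu}\cap\CN^+_v=\CB_v^+\ \text{ if }h(v)=-1 .
\end{equation}
Grade series by height, writing $F_{[k]}=\sum_{h(v)=k}F_v$. By \eqref{eq:single} and \eqref{eq:piP},
\begin{gather*}
\Th_>=1+\theta_1+(\text{height}\geq2),\qquad\Th_<=1+\theta_{-1}+(\text{height}\leq-2),\\
\text{where}\quad\theta_\si=(q-q^{-1})\sum_{w\in\La,\ h(w)=\si}\ \sum_iP^+_{w,i}\otimes P^-_{w,i}.
\end{gather*}

\begin{proposition}\label{prop:key}
Let $x\in\CB_v^+$ be homogeneous, with $h(v)=\si\in\{1,-1\}$. Then
\begin{align}
\Th_\mu^\si\,(1\otimes x)\,\Th_\mu^{-\si}&=\si\,[x\otimes\ka_x^\si,\ \theta_{-\si}]+D^\si_{[0]},\label{eq:A}\\
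\Th_\mu^{-\si}(x\otimes\ka_x^\si)\,\Th_\mu^\si&=\si\,[\theta_\si,\ 1\otimes x]+D^{-\si}_{[\si]},\label{eq:B}
\end{align}
where $D^{\pm1}$ means $D^\pm$. Moreover, $D^\pm_w=0$ whenever $w-v\in\La$.
\end{proposition}

\begin{proof}
Put $F^+=\Th_<^{-1}D^+\Th_<$ and $F^-=\Th_>D^-\Th_>^{-1}$. As $\Th_\mu$ has height $0$, Lemma \ref{lem:cut} gives $F^+_{[k]}\Th_\mu=\Th_\mu F^-_{[k]}$ for every $k$.

If $\si=1$, then every nonconstant $x'$ has height $\geq1$, by \ref{f2}. Therefore $D^-=1\otimes x+(\text{height}\geq1)$ and $D^+=x\otimes\ka_x+(\text{height}\leq0)$. It follows that
\begin{align*}
F^-_{[0]}&=1\otimes x,&F^+_{[0]}&=D^+_{[0]}+[x\otimes\ka_x,\theta_{-1}],\\
F^+_{[1]}&=x\otimes\ka_x,&F^-_{[1]}&=D^-_{[1]}+[\theta_1,1\otimes x].
\end{align*}
If $\si=-1$, then every nonconstant $x''$ has height $\leq-1$. Therefore $D^+=1\otimes x+(\text{height}\leq-1)$ and $D^-=x\otimes\ka_x^{-1}+(\text{height}\geq0)$. It follows that
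\begin{align*}
F^+_{[0]}&=1\otimes x,&F^-_{[0]}&=D^-_{[0]}+[\theta_1,x\otimes\ka_x^{-1}],\\
F^-_{[-1]}&=x\otimes\ka_x^{-1},&F^+_{[-1]}&=D^+_{[-1]}+[1\otimes x,\theta_{-1}].
\end{align*}
In both cases, the first row gives \eqref{eq:A} and the second gives \eqref{eq:B}. The last claim holds because the vectors of $x'$ and $x''$ lie in $\La\sqcup0$ and have sum $v$.
\end{proof}

\subsection{}\label{sub:L}
Let $L_+=(\mathrm{id}\otimes\pi^-)(\Th_\mu)$ and $L_-=(\pi^+\otimes\mathrm{id})(\Th_\mu)$. We regard $L_\pm$ as a formal sum of basis elements of $\BT_\mp$, with coefficients in $U$. By \ref{f4} and \eqref{eq:bar},
$$
L_\pm=\sum_{m,i}t_\mp^{-m}E^\pm_{mu,i}\,X^{mu}\ep_i,\qquad L_\pm^{-1}=\sum_{m,i}t_\mp^m\bE^\pm_{mu,i}\,X^{mu}\ep_i .
$$
In $\BT_\mp$ we have $X^{m'u}X^vX^{mu}=t_\mp^{(m-m')h(v)}X^{v+(m+m')u}$. If $h(v)=\si\in\{1,-1\}$, the powers of $t_\mp$ therefore cancel in $L_\pm^{-\si}\,(\ka X^v\ep_s)\,L_\pm^\si$, for any $\ka\in\CK$. The coefficient of $X^{v+Nu}\ep_i$ in this product is
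\begin{equation}\label{eq:L}
\sum_{m=0}^N\delta^s_{i+mu_1}\cdot\begin{cases}\bE^\pm_{(N-m)u,\,s+v_1}\,\ka\,E^\pm_{mu,i}&\text{if }\si=1,\\[2pt] E^\pm_{(N-m)u,\,s+v_1}\,\ka\,\bE^\pm_{mu,i}&\text{if }\si=-1.\end{cases}
\end{equation}

\section{The relations and the proof of Theorem \ref{thm:intro}}\label{sec:proof}

We now deduce the theorem from Proposition \ref{prop:key}.
\begin{itemize}[leftmargin=*]
\item Subsection \ref{sub:state} gives its full statement.
\item Subsections \ref{sub:34} and \ref{sub:12} show that the relations hold in $U$.
\item Subsection \ref{sub:inverse} shows that they are complete.
\end{itemize}

\subsection{}\label{sub:state}
The algebra $\langle\CE_\mu\rangle$ is the free product of the $\CE_\mu$, amalgamated over $\CK$. We denote elements of $\CE_\mu$ by the same letters as their images in $\CB_\mu$. Below, $v,w\in\La$ and $i,i'\in\BZ$, the vector $u\in\La$ is primitive, $N\geq1$, and
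$$
j=i+v_1,\qquad j'=i'+w_1,\qquad\ka_{v,i}=\frac{\psi_{i+v_1}}{\psi_i}\,\bc^{\,v_2}.
$$
The dictionary in Section \ref{sec:index} turns the following into the four types of relations of \cite{PBW}.

\begin{theorem}\label{thm:main}
The algebra $U$ is isomorphic to the quotient $\CC$ of $\langle\CE_\mu\rangle_{\mu\in\BQ\sqcup\infty}$ by the following relations.

\smallskip\noindent\underline{Type 1.} Let $w=Nu$, $n\mid w_1$ and $d(v,w)=\si N$ with $\si\in\{1,-1\}$. Let $r$ be a residue modulo $g=\gcd(n,u_1)$, and put $\xi_\pm=\delta^r_{i\bmod g}\,t_\pm^{\si N}-\delta^r_{j\bmod g}\,t_\pm^{-\si N}$. Then
\begin{equation}\label{eq:t1}
[P^\pm_{v,i},Q^\pm_{w,r}]=\xi_\pm P^\pm_{v+w,i}.
\end{equation}

\noindent\underline{Type 2.} With the same hypotheses,
\begin{equation}\label{eq:t2}
\begin{aligned}
{}[P^\pm_{v,i},Q^\mp_{w,r}]&=-\xi_\mp\,(c^{w_1/n}\bc^{\,w_2})^{\pm\si}\,P^\pm_{v-w,i}&&\text{if }v-w\in\La,\\
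[\tP^\pm_{v,i},Q^\mp_{w,r}]&=\xi_\mp\,\big(q^{\delta_i^j-1}\ka_{v,i}^{\pm1}\big)^\si\,P^\mp_{w-v,j}&&\text{if }w-v\in\La.
\end{aligned}
\end{equation}

\noindent\underline{Type 3.} If $v+w=Nu$ and $d(v,w)=N$, then
\begin{equation}\label{eq:t3}
q^{\delta^i_{j'}-\delta^i_{i'}}P^\pm_{v,i}\tP^\pm_{w,i'}-q^{\delta^j_{j'}-\delta^j_{i'}}\tP^\pm_{w,i'}P^\pm_{v,i}
=\sum_{m=0}^N\delta^{j'}_{i+mu_1}\frac{\bE^\pm_{(N-m)u,i'}E^\pm_{mu,i}}{q^{-1}-q}.
\end{equation}

\noindent\underline{Type 4.} If $v-w\in\{Nu,-Nu\}$ and $d(v,w)=N$, then
\begin{equation}\label{eq:t4}
[P^\pm_{v,i},P^\mp_{w,i'}]=\frac1{q^{-1}-q}\sum_{m=0}^N
\begin{cases}
\delta^{i'}_{i+mu_1}E^\pm_{(N-m)u,j'}\,\ka_{w,i'}^{\pm1}\,\bE^\pm_{mu,i}&\text{if }v-w=Nu,\\[3pt]
\delta^i_{i'+mu_1}\bE^\mp_{(N-m)u,j}\,\ka_{v,i}^{\pm1}\,E^\mp_{mu,i'}&\text{if }w-v=Nu.
\end{cases}
\end{equation}
\end{theorem}

When $u=(0,1)$, these relations hold by definition of $U$. Types 1 and 2 then have $v_1=1$ and are \eqref{eq:r2}. Type 3 does not occur. Type 4 has $v_1=w_1=1$ and is \eqref{eq:r3} for $k\neq l$. So in Propositions \ref{prop:34} and \ref{prop:12} we may assume that $u$ has finite slope $\mu$, and use Section \ref{sec:theta}. The vector $v$ is allowed to be vertical.

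\subsection{}\label{sub:34}
We begin with the relations obtained by applying $\pi^\pm$ to Proposition \ref{prop:key}.

\begin{proposition}\label{prop:34}
The relations of Types 3 and 4 hold in $U$. Moreover,
\begin{equation}\label{eq:pitilde}
\pi^\mp(\tP^\pm_{w,i'})=-\ep_{i'}X^{-w}\qquad\text{for every primitive }w\in\La.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Type 4.} If $w-v=Nu$, then $h(v)=h(w)=1$. Apply $\pi^+\otimes\mathrm{id}$ to \eqref{eq:B} for $x=P^+_{v,i}$, and take the coefficient of $X^w\ep_{i'}$. The term $D$ does not contribute, so the right side gives $(q-q^{-1})[P^-_{w,i'},P^+_{v,i}]$. The left side is given by \eqref{eq:L}. This is the second case of \eqref{eq:t4} with the upper sign.

If $v-w=Nu$, then $h(v)=h(w)=-1$. Take instead $x=P^+_{w,i'}$ and the coefficient of $X^v\ep_i$. The right side gives $(q^{-1}-q)[P^-_{v,i},P^+_{w,i'}]$, and we get the first case of \eqref{eq:t4} with the lower sign.

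\emph{Type 3.} Here $h(v)=1$ and $h(w)=-1$. Let $x\in\CB_w^+$ have the same degree as $P^+_{w,i'}$, and write
$$
x=\sum_s\lambda_sP^+_{w,s},\qquad\pi^-(x)=\sum_s\gamma_s\ep_sX^{-w}=\sum_s\gamma_sX^{-w}\ep_{s+w_1}.
$$
Apply $\mathrm{id}\otimes\pi^-$ to the component $Nu=v+w$ of \eqref{eq:A}, and take the coefficient of $X^v\ep_i$. Again $D$ does not contribute. Using $\pi^-(\ka_x^{-1})=q^{\ep_{j'}-\ep_{i'}}$ and \eqref{eq:L}, we find
\begin{equation}\label{eq:pre3}
q^{\delta^i_{j'}-\delta^i_{i'}}P^+_{v,i}\,x-q^{\delta^j_{j'}-\delta^j_{i'}}x\,P^+_{v,i}
=\sum_s\gamma_s\sum_{m=0}^N\delta^{s+w_1}_{i+mu_1}\frac{\bE^+_{(N-m)u,s}E^+_{mu,i}}{q-q^{-1}} .
\end{equation}
For $x=\tP^+_{w,i'}$ this is \eqref{eq:t3}, provided that $\gamma_s=-\delta_s^{i'}$. So it remains to prove \eqref{eq:pitilde}.

\emph{Formula \eqref{eq:pitilde}.} Let $w\in\La$ be any primitive vector and $x=\tP^+_{w,i'}$. If $w_1>0$, choose $v\in\La$ with $d(v,w)=1$. Then \eqref{eq:pre3} applies with $u=v+w$ and $N=1$. By \eqref{eq:P}, its right side is
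$$
t_-\gamma_jP^+_{u,i}-t_-^{-1}\gamma_{i-w_1}P^+_{u,i-w_1}.
$$
Now apply $\pi^+$ and compare the coefficients of $X^u\ep_i$. If $n\nmid w_1$, we get $-q^{-1}t_+^{-1}\delta^j_{i'}=t_-\gamma_j$ for all $j$. Thus $\gamma_j=-\delta_j^{i'}$, as required. If $n\mid w_1$, we get
\begin{equation}\label{eq:rec}
t_+\lambda_i-t_+^{-1}\lambda_j=t_-\gamma_j-t_-^{-1}\gamma_i\qquad\text{whenever }w_2(i-j)\equiv1\bmod n .
\end{equation}
By \eqref{eq:vertical}, this also holds for $w=(0,1)$. These equations determine $\gamma$, since $t_-^{2n}\neq1$. Insert the coefficients $\lambda_s$ from \eqref{eq:tilde}. The two geometric terms cancel unless $i\equiv i'$, and the left side becomes
$$
q^{-1}\big(t_+\delta_i^{i'}-t_+^{-1}\delta_j^{i'}\big)+(q-q^{-1})t_+\delta_i^{i'}=t_-^{-1}\delta_i^{i'}-t_-\delta_j^{i'} .
$$
Hence the solution is again $\gamma_s=-\delta_s^{i'}$.
\end{proof}

\subsection{}\label{sub:12}
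By \eqref{eq:piP} and \eqref{eq:pitilde}, both $\pi^+$ and $\pi^-$ are injective on each of $\CB_v^+$ and $\CB^-_v$, for primitive $v$. To compute a commutator, it is therefore enough to place it in one of these spaces.

\begin{proposition}\label{prop:12}
The relations of Types 1 and 2 hold in $U$.
\end{proposition}

\begin{proof}
Here $h(v)=\si$. Write $Q^\pm=Q^\pm_{w,r}$. Since $Q^\pm$ is orthogonal to products, pairing it with one tensor factor of a conjugate by $\Th_\mu$ only detects the terms linear in $\Th_\mu-1$. These terms produce a commutator with $Q^\pm$.

\emph{Type 1.} Let $x=P^+_{v,i}$. The component $v+w$ of the right side of \eqref{eq:B} lies in $\CB^+_{v+w}\otimes U$. That of the left side lies in $\CN^+\otimes\CB_w^-\ka_x^\si$. Remove $\ka_x^\si$, which commutes with everything in the degree of $Q^-$, and pair the second factor with $Q^+$. We obtain $\si[x,Q^+]\in\CB^+_{v+w}$. By \eqref{eq:piP} and \eqref{eq:piQ}, $\pi^+([x,Q^+])=\xi_+X^{v+w}\ep_i$, which proves \eqref{eq:t1}.

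\emph{Type 2.} Let $x=\tP^+_{v,i}$, and pair the first factor of \eqref{eq:A} with $Q^-$. The left side gives $\si[Q^-,x]$. If $w-v\in\La$, only the commutator on the right contributes, so
$$
[x,Q^-]\in\ka_{v,i}^\si\,\CB^-_{w-v}.
$$
If $v-w\in\La$, only $D^\si$ contributes. What survives is $x'\in\CN^+_{>\mu}$ when $\si=1$, and $x''\in\CN^+_{<\mu}$ when $\si=-1$, by \eqref{eq:legs}. It has height $\si$, so \eqref{eq:single} gives
$$
[x,Q^-]\in(c^{w_1/n}\bc^{\,w_2})^\si\,\CB^+_{v-w}.
$$
In both cases, \eqref{eq:pitilde} and \eqref{eq:piQ} give
$$
\pi^-([x,Q^-])=\xi_-\,\ep_iX^{w-v}=\xi_-X^{w-v}\ep_j .
$$
As $\pi^-(\ka_{v,i})\ep_i=q^{1-\delta_i^j}\ep_i$, this proves the second line of \eqref{eq:t2}. It also proves the first line with $\tP$ in place of $P$ on both sides.

The tildes only matter if $n\mid v_1$. In that case $d(v,u)=\pm1$ forces $g=1$, hence $n\mid N$ and $n\mid w_2$. So $\xi_-$ does not depend on $i$, and \eqref{eq:tilde} is the same change of basis for $v$ and for $v-w$. It is invertible by \eqref{eq:pitilde}, so the tildes may be removed.
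\end{proof}

\subsection{}\label{sub:inverse}
We now have a homomorphism $\Upsilon:\CC\to U$, and we construct its inverse.

\begin{proposition}\label{prop:back}
There is a homomorphism $\Phi:U\to\CC$ which is the identity on $\CK$ and sends $e^\pm_{i,k}\mapsto P^\pm_{(1,k),i}$ and $a^\pm_{r,m}\mapsto Q^\pm_{(0,m),r}$.
\end{proposition}

\begin{proof}
Relations \eqref{eq:r1}, the commutation of the $a$'s, and \eqref{eq:r3} for $k=l$ each hold inside a single $\CE_\mu$. Relations \eqref{eq:r2} and the rest of \eqref{eq:r3} are the case $u=(0,1)$ of Types 1, 2 and 4.

Write one of the relations \eqref{eq:r4}, \eqref{eq:r5} as $\rho=0$. Here $\rho$ is a formal series with coefficients in $\CC$, symmetric in the variables attached to the same color. The matrix $(\delta_i^rt_\pm^{-m}-\delta^r_{i+1}t_\pm^m)_{i,r}$ is invertible. So by \eqref{eq:r2}, for every color $r$ and every integer $m\neq0$, some inner derivation of $\CC$ sends $e_i^\pm(z)$ to $\delta_i^rz^me_i^\pm(z)$ for all $i$. It multiplies $\rho$ by the $m$-th power sum in the variables of color $r$. These power sums generate the ring of Laurent polynomials symmetric in each color. Hence $\rho$ vanishes as soon as its constant term does.

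The constant term of \eqref{eq:r5} is a Serre relation of $\CE_0=U_q(\dot{\mathfrak{gl}}_n)$. The constant term of \eqref{eq:r4} is a combination of products $e^\pm_{i,k}e^\pm_{j,l}$ with $|k-l|\leq2$. If $k-l\in\{1,2\}$, then
$$
d\big((1,k),(1,l)\big)=k-l=\gcd(2,k+l),
$$
so Type 3 rewrites this product in increasing order of slope. Thus the constant term is a combination of ordered products in $\CC$. It is killed by $\Upsilon$, so it is zero by \ref{f1}.
\end{proof}

\begin{proposition}\label{prop:onto}
The homomorphism $\Phi$ is surjective.
\end{proposition}

\begin{proof}
The image $\CC'$ contains $\CE_\infty$. By \ref{f3}, it suffices to show that $E^\pm_{Nu,i}\in\CC'$ for every primitive $u$ of finite slope. We use induction on $Nu_1$; the case $Nu_1=1$ is the definition of $\Phi$.

If $Nu_1\geq2$, choose $v$ with $d(v,u)=1$ and $1\leq v_1\leq u_1$. Then $v_1<Nu_1$, since $v_1=u_1$ forces $u_1=1$. Consider \eqref{eq:t3} with $w=Nu-v$ and $i'=j$. By induction, its left side and its terms with $0<m<N$ lie in $\CC'$. Likewise, \eqref{eq:bar} gives $\bE^\pm_{Nu,j}\equiv-t_\mp^{-2N}E^\pm_{Nu,j}$ modulo $\CC'$. Therefore
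$$
E^\pm_{Nu,i}\equiv\delta^0_{Nu_1}\,t_\mp^{-2N}E^\pm_{Nu,\,i+v_1}\pmod{\CC'}\qquad\text{for all }i.
$$
Iterating this $n$ times gives $E^\pm_{Nu,i}\in\CC'$, because $t_\mp^{2Nn}\neq1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:intro} and \ref{thm:main}]
The composition $\Upsilon\circ\Phi$ fixes the generators of $U$, so $\Phi$ is injective. By Proposition \ref{prop:onto} it is an isomorphism, and $\Upsilon$ is its inverse.
\end{proof}

\section{Index of notations}\label{sec:index}

In the table, $v=(j-i,k)$ and $w=(nl,k')$.

\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{lll}
Here & In \cite{PBW} & Defined in\\ \hline
$t_\pm$ & $\oq_\pm^{1/n}$ & Subsection \ref{sub:def}\\
$e^\pm_{i,k}$ & $\frac{t_\pm}{1-q^{-2}}(z_{i1}\oq^{2i/n})^{\pm k}\in\mathcal A^\pm$ & Subsection \ref{sub:def}\\
$a^\pm_{r,m}$ & $\oq^{\pm(2r-1)m/n}a_{r,\pm m}$ & Subsection \ref{sub:def}\\
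$d(v,w)$ & the determinant $knl-k'(j-i)$ & Subsection \ref{sub:double}\\
$E^\pm_{v,i}$, $\bE^\pm_{v,i}$ & $E^{(\pm k)}_{\pm[i;j)}$, $\bE^{(\pm k)}_{\pm[i;j)}$ & \ref{f3}, \eqref{eq:bar}\\
$P^\pm_{v,i}$, $\tP^\pm_{v,i}$ & $\pm P^{(\pm k)}_{\pm[i;j)}$, $\pm\tP^{(\pm k)}_{\pm[i;j)}$ & \eqref{eq:P}, \eqref{eq:tilde}\\
$Q^\pm_{w,r}$ & $\pm P^{(\pm k')}_{\pm l\boldsymbol\delta,r}$ & \eqref{eq:piQ}\\
coefficient of $X^v\ep_i$ in $\pi^\pm$ & $\alpha_{\pm[i;j)}$ & Lemma \ref{lem:vector}\\
$\Th_<,\Th_\mu,\Th_>,D^\pm,h,\theta_\si,L_\pm$ & & Section \ref{sec:theta}
\end{tabular}
\end{center}

\end{document}
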